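\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newcommand\ex{\mathrm{ex}}
\newcommand\cG{\mathcal{G}}
\newcommand\cF{\mathcal{F}}

\title{When is $H(n,p,s)$ the unique extremal graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H(n,p,s)$ be the join of $K_{s-1}$ and the $p$-class Tur\'an graph on $n-s+1$ vertices. Simonovits asked which graphs have $H(n,p,s)$ as their unique extremal graph for all large $n$. For $s=1$ they are the $(p+1)$-chromatic graphs with a color-critical edge. We settle the question for every other value of $s$. For $s=2$ we give an explicit finite criterion. For every $p\ge2$ and $s\ge3$ we prove that no effective characterization exists. The problem is undecidable, and it remains so for graphs whose Tur\'an number is known exactly and is attained by $H(n,p,s)$.
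\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple. We write $e(G)$ for the number of edges of $G$ and $G[U]$ for the subgraph induced on $U$. The path and the cycle on $k$ vertices are $P_k$ and $C_k$, the star and the matching with $k$ edges are $S_k$ and $M_k$, and $I_k$ has $k$ vertices and no edge. We use $G\cup H$ for a disjoint union, $kG$ for $k$ disjoint copies of $G$, and $G\otimes H$ for the join of $G$ and $H$. The Tur\'an graph $T_{n,p}$ is the balanced complete $p$-partite graph on $n$ vertices, and $t_p(n)=e(T_{n,p})$.

Let $\ex(n,L)$ be the largest size of an $n$-vertex graph with no copy of $L$, and call the graphs attaining it \emph{extremal}. In many of the problems that have been solved exactly, the extremal graph is $H(n,p,s)=K_{s-1}\otimes T_{n-s+1,p}$. When $p$ and $s$ are understood, we denote its size by
\begin{equation}\label{eq:h}
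h(n)=t_p(n-s+1)+(s-1)(n-s+1)+\binom{s-1}{2}
=t_p(n)+\sum_{i=1}^{s-1}\left\lfloor\frac{n-i}{p}\right\rfloor .
\end{equation}
For $p\ge2$, say that $L$ has \emph{type} $(p,s)$ if $H(n,p,s)$ is its unique extremal graph for every sufficiently large $n$. The graphs of type $(p,1)$ were found by Simonovits.

\begin{theorem}[\cite{Sim68}]\label{th:one}
A graph $L$ has type $(p,1)$ if and only if $\chi(L)=p+1$ and $\chi(L-e)=p$ for some edge $e$.
\end{theorem}

Many examples with $s\ge2$ are known, among them disjoint unions of cliques, the dodecahedron, the icosahedron, and blow-ups of odd cycles and of many trees. We discuss them in Section~\ref{sec:history}. The general problem is due to Simonovits; see \cite{Sim99} and \cite{Liu}.

\begin{ques}\label{q}
Which graphs have type $(p,s)$?
\end{ques}

We answer Question~\ref{q} for all $p,s\ge2$. The answer changes abruptly between $s=2$ and $s=3$.

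Our first result needs two pieces of notation. Let $S_k^+$ be obtained from $S_k$ by joining a new vertex to one of the leaves. When $p$ and $\ell$ are given, let $[Q_1,Q_2]$ be the join of $Q_1\cup I_\ell$, $Q_2\cup I_\ell$ and $p-2$ copies of $I_\ell$. We write $[Q_1]$ if $Q_2$ has no vertices.

\begin{theorem}\label{th:two}
Let $p\ge2$. A graph $L$ on $\ell$ vertices has type $(p,2)$ if and only if all of the following hold:

(i) $\chi(L-v)>p$ for every vertex $v$;

(ii) $L\subseteq[S_\ell^+]$;

(iii) $L\subseteq[M_\ell,M_\ell]$;

(iv) $L\subseteq[\ell C_k]$ and $L\subseteq[S_\ell\cup C_k]$ for every $3\le k\le\ell+1$.
\end{theorem}

For larger $s$ there is no criterion of this kind, nor any other that can be checked in finite time.

\begin{theorem}\label{th:undec}
Fix $p\ge2$ and $s\ge3$. No algorithm decides whether a given graph $L$ has type $(p,s)$. This remains true if it is guaranteed that $\chi(L)=p+1$ and that $H(n,p,s)$ is an extremal graph for $L$ for all large $n$.
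\end{theorem}

Thus the difficulty does not lie in finding $\ex(n,L)$, which is given by \eqref{eq:h} for all the graphs we use. It lies in the extremal graphs themselves. We deduce Theorem~\ref{th:undec} from the next result, which embeds an arbitrary existence problem for regular graphs into Question~\ref{q}.

\begin{theorem}\label{th:main}
Let $p\ge2$ and $s\ge3$. From any finite family $\cG$ of graphs one can effectively construct a graph $L$ with $\chi(L)=p+1$ such that, when $n$ is sufficiently large,

(i) $\ex(n,L)=h(n)$, and $H(n,p,s)$ is an extremal graph;

(ii) $H(n,p,s)$ is the only extremal graph if and only if every $(2s-2)$-regular graph contains a member of $\cG$.
\end{theorem}

\begin{rmk}
The proof also shows that for $s\ge3$ the set of graphs of type $(p,s)$ is not recursively enumerable. So no effectively generated list of checkable sufficient conditions, even an infinite one, covers all of them. Our examples are large and artificial, and Question~\ref{q} may well have good answers within natural classes of graphs.
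\end{rmk}

Section~\ref{sec:history} gives the background and the results that we quote. Theorem~\ref{th:two} is proved in Section~\ref{sec:two}, and Theorem~\ref{th:main} in Section~\ref{sec:main}. The Appendix derives Theorem~\ref{th:undec}. Throughout, a set $U$ is \emph{complete} to a set $U'$ if every vertex of $U$ is adjacent to every vertex of $U'$, and a vertex is \emph{dominating} if it is adjacent to all other vertices.

\section{Motivation and History}\label{sec:history}

Moon \cite{Moon} and Simonovits \cite{Sim68} showed that $sK_{p+1}$ has type $(p,s)$. Simonovits \cite{Sim74} later found a general sufficient condition: $L$ has type $(p,s)$ if it can be made $p$-colorable by deleting $s$ edges but not by deleting $s-1$ vertices. This covers the dodecahedron. The icosahedron required a separate argument \cite{SimIco}.

A large supply of further examples comes from the \emph{blow-up} $G^{p+1}$ of a graph $G$, in which each edge is extended to a $K_{p+1}$ by $p-1$ vertices of its own. Glebov \cite{Glebov} treated blow-ups of paths. Liu \cite{Liu} treated blow-ups of cycles and of many trees, and presented his results as a step towards Question~\ref{q}. For later work on blow-ups see \cite{NKSZ,WHLM,Yuan}. These results concern particular families or give sufficient conditions. A necessary and sufficient condition in a nearby range is due to Fang, Tait and Zhai \cite{FTZ}, who described when the Tur\'an number is less than $t_p(n)+\lfloor n/2p\rfloor$. We know of no earlier characterization of type $(p,s)$ for any $s\ge2$.

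\begin{rmk}
By \cite{Liu}, the blow-up $C_3^{p+1}$ has type $(p,2)$ when $p\ge3$ but not when $p=2$. In terms of Theorem~\ref{th:two}, the graph $C_3^3$ fails condition (iii).
\end{rmk}

Undecidability has appeared in extremal combinatorics before. Hatami and Norin \cite{HN} proved it for linear inequalities between homomorphism densities. Li and Liu \cite{LL} recently proved it for hypergraph Tur\'an densities and, in large uniformity, for uniqueness of the extremal limit structure. For graphs the Tur\'an density is determined by the chromatic number, so a computation has to be placed in the lower-order structure. The undecidability of existence problems for graphs with prescribed neighborhoods is classical; see Winkler \cite{Win}. The lemma in our Appendix is a result of that kind.

We use three known theorems. The first is the structure theorem of Erd\H{o}s and Simonovits.

\begin{theorem}[\cite{Erd68,Sim68}]\label{th:ES}
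Let $\chi(L)=p+1\ge3$. Every $n$-vertex extremal graph for $L$ has minimum degree $(1-1/p+o(1))n$, and can be obtained from $T_{n,p}$ by adding and deleting $o(n^2)$ edges.
\end{theorem}

The second is the theorem of Simonovits on symmetric extremal graphs, to which \cite{Liu} drew attention.

\begin{defn}
An $n$-vertex graph belongs to $\mathbb D(n,p,r)$ if, after the removal of at most $r$ \emph{exceptional} vertices, it becomes a join $G^1\otimes\dots\otimes G^p$ with the following properties. The order of each $G^i$ differs from $n/p$ by at most $r$. The components of $G^i$, called \emph{blocks}, are copies of one graph $H_i$ on at most $r$ vertices. Any two blocks of $G^i$ are related by an isomorphism that preserves adjacency to every exceptional vertex.
\end{defn}

\begin{theorem}[\cite{Sim74}]\label{th:sym}
Let $L$ have $\ell$ vertices and chromatic number $p+1\ge3$, and suppose that $L\subseteq P_\ell\otimes K_{p-1}(\ell,\dots,\ell)$. Then there is an $r$ such that $\mathbb D(n,p,r)$ contains an extremal graph for $L$ for all large $n$. Moreover, if it contains only one for all large $n$, then for all large $n$ there is no other extremal graph.
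\end{theorem}

The third concerns Wang tiles. A \emph{tile set} is a finite set together with two relations, which say which tiles may lie immediately east, or immediately north, of a given tile. A tiling of $\mathbb Z^2$ that obeys them is \emph{periodic} if it is invariant under two linearly independent translations.

\begin{theorem}[Gurevich and Koryakov \cite{GK}]\label{th:GK}
No algorithm decides whether a given tile set admits a periodic tiling.
\end{theorem}

The threshold $s=3$ has a simple source. By \eqref{eq:h}, the graph $H(n,p,s)$ has about $s-1$ more edges than $T_{n,p}$ for each vertex of one class. The same gain is obtained by filling that class with a $(2s-2)$-regular graph. For $s=2$ such a graph is a union of cycles, whereas for $s\ge3$ it can encode a tiling. A regular graph would in fact beat $H(n,p,s)$ by a constant number of edges. To obtain an exact tie we use a subdivided version of it, which is dense enough only with the help of all $s-1$ vertices of the clique.

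\section{Proof of Theorem~\ref{th:two}}\label{sec:two}

Here $s=2$ and $h(n)=t_p(n)+\lfloor(n-1)/p\rfloor$. Condition (i) says exactly that $H(n,p,2)$ is $L$-free for every $n$.

Suppose that $L$ has type $(p,2)$. Then (i) holds. Fix $k\ge3$, let $m$ be a large multiple of $2k$, and put $n=pm$, so that $h(n)=t_p(n)+m-1$. Modify $T_{n,p}$ in one of four ways: insert $S^+_{m-2}$, or $(m/k)C_k$, or $S_{m-k-1}\cup C_k$ into one class, or insert perfect matchings into two classes. Each resulting graph has at least $h(n)$ edges and no dominating vertex, so it contains $L$. Since $L$ has only $\ell$ vertices, we obtain (ii), (iii) and (iv).

Conversely, assume (i)--(iv). By (i) and (ii) we have $\chi(L)=p+1$. Every subgraph of $\ell C_{\ell+1}\cup I_\ell$ on at most $\ell$ vertices is contained in $P_\ell$. Hence (iv) gives $L\subseteq P_\ell\otimes K_{p-1}(\ell,\dots,\ell)$. It follows that (iv) holds for every $k\ge3$, and that Theorem~\ref{th:sym} applies.

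Fix $r$, let $n$ be large, and let $G\in\mathbb D(n,p,r)$ be extremal. It is enough to show that $G\simeq H(n,p,2)$. By (i) we have $e(G)\ge h(n)$. Write $A_i=V(G^i)$. By (iv), every block is a tree. By (iii), we may assume that $H_2,\dots,H_p$ are single vertices.

An exceptional vertex is adjacent to all or none of $A_i$ for each $i\ge2$, and it has equally many neighbors in all blocks of $G^1$. If it has no neighbor in some $A_i$, then the minimum degree bound of Theorem~\ref{th:ES} forces it to be complete to all the other $A_j$. Let $B_i$ be the set of exceptional vertices with no neighbor in $A_i$, and put $U_i=A_i\cup B_i$. The set $W$ of the remaining exceptional vertices is complete to $A_2\cup\dots\cup A_p$, and each of its members has a neighbor in every block of $G^1$.

\begin{claim}
$W$ consists of a single vertex $w$, which is complete to every $A_i$.
\end{claim}

\begin{proof}
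If $W$ is empty, then the sets $U_i$ span at most $(1-1/r)n/p+O(1)$ edges in total, and so $e(G)<h(n)$. Hence we may pick $w\in W$.

The set $U_1\cup W$ is complete to $A_2\cup\dots\cup A_p$, so by (ii) it contains no $S_\ell^+$. As $w$ has more than $\ell+1$ neighbors in this set, none of them has a second neighbor there. Apply this to a neighbor of $w$ in $A_1$. We find that $H_1$ is a single vertex, so that $W$ is complete to $A_1$, and then that $W=\{w\}$.
\end{proof}

For every $i$, the set $U_i\cup\{w\}$ is now complete to $\bigcup_{j\ne i}A_j$. By (ii), the component of $w$ in $G[U_i\cup\{w\}]$ is a star centered at $w$. By (iv), the other components are trees. Therefore this graph has at most $|U_i|$ edges, with equality only if it is a spanning star centered at $w$. Summing over $i$ gives
\[
e(G)\le\sum_{i<j}|U_i||U_j|+(n-1)\le t_p(n-1)+n-1=h(n).
\]
Equality holds throughout, so $G\simeq H(n,p,2)$. \qed

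\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Fix $p\ge2$, $s\ge3$ and $\cG$. Put $d=2s-2$, and note that $d\ge4$ and $d>s$. We first describe the structure to be allowed inside one class. We then express it by a finite family $\cF$ of bipartite graphs, and finally assemble $\cF$ into a single graph $L$.

\subsection*{The structure inside a class}

A \emph{pair} $(G,W)$ consists of a graph $G$ and a set $W\subseteq V(G)$ with $|W|\le s-1$. For a given pair we write $V=V(G)\setminus W$ and $Q=G[V]$, and we let $f(G,W)$ be the number of edges with at least one end in $V$. A vertex of $V$ is \emph{attached} if it has a neighbor in $W$, and \emph{full} if it has $s-1$ neighbors in $W$.

Let $Y$ be the ten-vertex tree consisting of an edge $uv$, two pendant paths of length two at $u$, and two such paths at $v$. For $J\in\cG$, let $\widehat J$ be the finite set of bipartite graphs with the following properties: one color class is $V(J)$, all its vertices have degree $d$, every other vertex has degree one or two, and the ends of each edge of $J$ have a common neighbor.

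The \emph{obstructions} are the following bipartite graphs. Each has at most two distinguished vertices, called \emph{roots}.
\begin{itemize}
\item[(O1)] $S_{d+1}$, with no root.
\item[(O2)] $S_3$, with one leaf as its root.
\item[(O3)] $C_4$ and $Y$, with no root.
\item[(O4)] $S_{s+1}^+$, with the added vertex as its root.
\item[(O5)] $K_{2,s-1}$, with one vertex of the first color class as its root.
\item[(O6)] $P_4$ and $P_6$, with both ends as roots.
\item[(O7)] The members of $\widehat J$ for $J\in\cG$, with no root.
\end{itemize}
An obstruction \emph{occurs} in $(G,W)$ if it has a copy in $G$ with its roots in $W$ and its other vertices in $V$. A pair is \emph{clean} if no obstruction occurs in it. Deleting the roots of an obstruction leaves a nonempty graph without isolated vertices. So a pair is clean whenever $Q$ has no edge, and a clean pair stays clean if we add vertices adjacent only to $W$.

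\begin{lemma}\label{lem:Y}
Let $uv$ be an edge of a $C_4$-free graph $Q$, where $u$ and $v$ have degree at least $4$. Suppose that every neighbor of $u$ or $v$ has degree at least $4$ or is adjacent to a vertex of degree $1$. Then $Y\subseteq Q$.
\end{lemma}

\begin{proof}
The vertices $u$ and $v$ have at most one common neighbor. Choose neighbors $a_1,a_2\ne v$ of $u$ that are not adjacent to $v$, and neighbors $a_3,a_4\ne u$ of $v$ that are not adjacent to $u$. Put $T=\{u,v,a_1,\dots,a_4\}$. No edge joins $\{a_1,a_2\}$ to $\{a_3,a_4\}$, so each $a_i$ has at most two neighbors in $T$.

We need distinct neighbors of $a_1,\dots,a_4$ outside $T$. If $a_i$ is adjacent to a vertex of degree $1$, we use that vertex. Every other $a_i$ has at least two neighbors outside $T$. A vertex outside $T$ is adjacent to at most one of $a_1,a_2$ and at most one of $a_3,a_4$. Hall's theorem now completes the choice.
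\end{proof}

\begin{lemma}\label{lem:count}
Put $\gamma=1/(2d^2+2)$.

(i) If $|W|\le s-2$ and none of (O1)--(O3) occurs in $(G,W)$, then $f(G,W)\le(s-1-\gamma)|V|$.

(ii) If $|W|=s-1$ and $(G,W)$ is clean, then $f(G,W)\le(s-1)|V|$. If equality holds and $Q$ has an edge, then there is a $\cG$-free $d$-regular graph.

(iii) If there is a $\cG$-free $d$-regular graph, then there is a clean pair with $|W|=s-1$ and $f(G,W)=(s-1)|V|$ in which some vertex of $V$ is not attached.
\end{lemma}

\begin{proof}
(i) Give each $u\in V$ the weight $\deg_Q(u)+2|N(u)\cap W|$. The weights sum to $2f(G,W)$. By (O2), an attached vertex has weight at most $1+2(s-2)=d-1$. By (O1), every other vertex has weight $\deg_Q(u)\le d$. So a vertex has weight $d$ if its degree in $Q$ is $d$, and weight at most $d-1$ otherwise.

By (O3) and Lemma~\ref{lem:Y}, every vertex is within distance two in $Q$ of a vertex of degree less than $d$. Hence there are at least $|V|/(d^2+1)$ such vertices, which proves (i).

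(ii) Since $|W|\ge2$, the obstruction $P_4$ in (O6) shows that no full vertex is adjacent to an attached vertex. Give weight $2$ to every edge counted by $f(G,W)$, and pass it to the vertices as follows. An edge between $V$ and $W$ gives all its weight to its end in $V$. An edge of $Q$ with a full end gives all its weight to its other end. Every other edge of $Q$ gives weight $1$ to each end.

A full vertex receives exactly $d$. Any other attached vertex receives at most $2(s-2)+1<d$, by (O2). An unattached vertex $u$ with $i$ full neighbors receives $\deg_Q(u)+i$. If $i=0$, this is at most $d$ by (O1). If $i\ge1$, then $\deg_Q(u)\le s$ by (O4) and $i\le s-2$ by (O5), so again $u$ receives at most $d$. This proves the inequality.

Suppose that equality holds. Then every attached vertex is full, and has degree at most one in $Q$. Every unattached vertex is of one of two kinds. A \emph{branch} vertex has $d$ neighbors, none of them full. A \emph{middle} vertex has $s-2\ge1$ full neighbors and exactly two others. No two middle vertices are adjacent, by the obstruction $P_6$ in (O6). No two branch vertices are adjacent, by (O3) and Lemma~\ref{lem:Y}.

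If $Q$ has an edge, then unattached vertices exist. As $Q$ is $C_4$-free, they induce the graph obtained from a simple $d$-regular graph $X$ by subdividing every edge once. If $X$ contained some $J\in\cG$, then the edges of $Q$ at the corresponding branch vertices would form a member of $\widehat J$. By (O7), $X$ is therefore $\cG$-free.

(iii) Let $X$ be a $\cG$-free $d$-regular graph. Form $Q$ by subdividing every edge of $X$ once and giving each subdivision vertex $s-2$ new leaves. Join every leaf to all vertices of a new set $W$ of size $s-1$.

In $Q$, the vertices of $X$ have degree $d$ and the subdivision vertices have degree $s$. The graph $Q$ is $C_4$-free and bipartite, with all leaves in the same color class, and the leaves are the only attached vertices. This excludes $C_4$, (O1), (O2) and (O4)--(O6).

Only the vertices of $X$ have three neighbors in $Q$ that are not leaves. They are pairwise nonadjacent in $Q$, so $Y\not\subseteq Q$. Finally, a copy of a member of $\widehat J$ must send $V(J)$ into $V(X)$, because $d>s$. It would then give a copy of $J$ in $X$. So the pair is clean. In the weighting of (ii), every vertex of $V$ receives exactly $d$.
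\end{proof}

\subsection*{The family $\cF$}

Let $O$ be an obstruction with $j_0$ roots, and let $j_0\le j\le s-1$. Take $j$ disjoint copies of $S_{d+1}$ and $s-j$ disjoint copies of $O$. For each $i\le j_0$, identify the $i$th root of every copy of $O$ with the center of the $i$th star. The resulting graph $O^{(j)}$ is bipartite. Let $\cF$ be the finite family of all graphs $O^{(j)}$. By (O1), it contains $sS_{d+1}$.

\begin{lemma}\label{lem:F}
There is a constant $c$, depending only on $s$, for which the following hold.

(i) If $|W|=s-1$ and $(G,W)$ is clean, then $G$ is $\cF$-free.

(ii) Let $G$ be $\cF$-free, and let every vertex of $W$ have at least $\max_{F\in\cF}|V(F)|$ neighbors in $V$. If $|W|=s-1$, then $(G,W)$ is clean. If $|W|\le s-2$, then all occurrences of (O1)--(O3) can be destroyed by deleting at most $c$ vertices of $V$.
\end{lemma}

\begin{proof}
(i) By (O1) and (O2), every vertex of $V$ has degree at most $d$ in $G$. So in a copy of $O^{(j)}$, the $j$ centers lie in $W$. The other $s-1-j$ vertices of $W$ miss at least one of the $s-j$ copies of $O$. That copy is an occurrence of $O$, a contradiction.

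(ii) Put $j=|W|$, and fix an obstruction $O$ and a placement of its roots in $W$. There cannot be $s-j$ occurrences of $O$ with these roots that are disjoint in $V$. Indeed, we could then choose $d+1$ further leaves for each vertex of $W$ and obtain $O^{(j)}$. For $j=s-1$, this says that the pair is clean. For $j\le s-2$, take a maximal collection of such disjoint occurrences for each obstruction in (O1)--(O3) and each placement of its roots, and delete their vertices in $V$.
\end{proof}

\subsection*{The graph $L$}

List the members of $\cF$ as $F_1,\dots,F_{k-1}$, and let $F_1',\dots,F_{k-1}'$ have no vertices. Put $F_k=F_k'=M_s$. Let $N$ be the total number of vertices of all the $F_i$ and $F_i'$, and put $q=pd+s$.

Take disjoint sets $A_0,\dots,A_{k-1}$, $B_0,\dots,B_{k-1}$ and $Z_3,\dots,Z_p$, each of size $qN$, and call them \emph{parts}. (For $p=2$ there are no sets $Z_j$.) For each $0\le i<k$, form the complete $p$-partite graph with classes $A_i,B_i,Z_3,\dots,Z_p$, and call it a \emph{frame}. We close the sequence with a twist, by setting
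\[
A_k=B_0,\qquad B_k=A_0 .
\]

For each $1\le i\le k$, add disjoint copies of $F_i$ and $F_i'$ on new vertices, and fix a bipartition of each. \emph{Assign} the two sides of $F_i$ to $A_{i-1}$ and $B_i$, and the two sides of $F_i'$ to $B_{i-1}$ and $A_i$. A new vertex assigned to a part of some frame is joined to $q$ vertices in each of the other $p-1$ parts of that frame. We do this so that no vertex of a part is joined to two new vertices. The resulting graph is $L$.

For $1\le i\le k$, define a $p$-coloring $\phi_i$ of $V(L)$ as follows. Color $1$ is given to $A_0,\dots,A_{i-1}$ and $B_i,\dots,B_k$. Color $2$ is given to $B_0,\dots,B_{i-1}$ and $A_i,\dots,A_k$. Color $j\ge3$ is given to $Z_j$. Each new vertex takes the color of the part to which it is assigned. The only monochromatic edges of $\phi_i$ are those of $F_i$, in color $1$, and those of $F_i'$, in color $2$. Giving one side of $F_1$ a new color in $\phi_1$ shows that $\chi(L)\le p+1$.

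\begin{lemma}\label{lem:rigid}
Let $R\subseteq V(L)$ with $|R|\le s-1$. Suppose that $V(L)\setminus R$ is split into $p$ classes, each inducing a graph of maximum degree at most $d$. Then for some $i$, one class contains $V(F_i)\setminus R$ and a different class contains $V(F_i')\setminus R$.
\end{lemma}

\begin{proof}
Every part has more than $pd$ vertices outside $R$. So some class, which we call the \emph{home} of that part, contains more than $d$ of them. This class contains no vertex of any other part of the same frame. Hence the $p$ parts of a frame have different homes, and each part lies in its home, apart from its vertices in $R$. A new vertex outside $R$ has more than $d$ neighbors in each of $p-1$ homes. It therefore lies in the home of the part to which it is assigned.

The parts $Z_j$ belong to all frames, so $A_i$ and $B_i$ use the same two homes for every $i$. Since $A_0$ and $A_k=B_0$ have different homes, so do $A_{i-1}$ and $A_i$ for some $i$. Then $A_{i-1}$ and $B_i$ share one home, while $B_{i-1}$ and $A_i$ share the other.
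\end{proof}

\begin{lemma}\label{lem:embed}
For every $\varepsilon>0$ there is an $\eta>0$ such that the following holds for large $n$. Let $U_1,\dots,U_p$ partition an $n$-vertex graph $G$ into sets of size at least $\varepsilon n$, with at most $\eta n^2$ nonadjacent pairs lying in different sets. Suppose that $G$ contains disjoint copies of $F_i$ and $F_i'$ such that
\begin{itemize}
\item each vertex of $F_i$ has at least $\varepsilon n$ neighbors in every $U_j$ with $j\ne1$, and
\item each vertex of $F_i'$ has at least $\varepsilon n$ neighbors in every $U_j$ with $j\ne2$.
\end{itemize}
Then $L\subseteq G$.
\end{lemma}

\begin{proof}
Map $F_i$ and $F_i'$ to the given copies. Any other vertex $x$ of $L$ has at most one neighbor in $F_i\cup F_i'$, and the color of that neighbor in $\phi_i$ differs from $j=\phi_i(x)$. Map $x$ to a uniformly random vertex of $U_j$, chosen among those adjacent to the image of this neighbor if there is one. Make these choices independently.

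Each choice has at least $\varepsilon n$ outcomes. An edge of $L$ between two randomly placed vertices joins different colors, so it is mapped to a non-edge with probability at most $\eta/\varepsilon^2$. The probability that the map is not injective is $O(1/n)$. For $\eta<\varepsilon^2/(2e(L))$ and large $n$, we obtain an embedding with positive probability.
\end{proof}

\subsection*{The extremal graphs for $L$}

\begin{claim}\label{cl:lower}
The graph $H(n,p,s)$ is $L$-free. If there is a $\cG$-free $d$-regular graph, then for all large $n$ there is another $L$-free graph with $n$ vertices and $h(n)$ edges.
\end{claim}

\begin{proof}
Let $W$ be the clique $K_{s-1}$ of $H(n,p,s)$, and let $V_1,\dots,V_p$ be the classes of its Tur\'an graph. Let $G$ arise from $H(n,p,s)$ by any change of the edges inside $V_1$ and between $V_1$ and $W$ for which $(G[V_1\cup W],W)$ is clean. We allow $G=H(n,p,s)$.

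Suppose that $L\subseteq G$. Apply Lemma~\ref{lem:rigid} to the partition given by $V_1,\dots,V_p$, where $R$ is the set of vertices embedded in $W$. If the resulting index $i$ is less than $k$, then some $G[V_j\cup W]$ contains a member of $\cF$. This contradicts Lemma~\ref{lem:F}(i), as all the pairs $(G[V_j\cup W],W)$ are clean. If $i=k$, then $G[V_j\cup W]$ contains $M_s$ for some $j\ne1$. This is impossible, since the $s-1$ vertices of $W$ meet all its edges. So $G$ is $L$-free.

For the second statement, place the pair from Lemma~\ref{lem:count}(iii) on $W$ and a subset of $V_1$. Keep $W$ a clique, and leave the rest of $V_1$ complete to $W$. The number of edges is still $h(n)$. The new graph has no dominating vertex, so it is not isomorphic to $H(n,p,s)$.
\end{proof}

In particular, $\chi(L)=p+1$. Choose $\varepsilon>0$ with $(c+2sp)\varepsilon\le\gamma/(2p)$. Let $n$ be large and let $G$ be extremal for $L$, so that $e(G)\ge h(n)$. Take a partition $U_1,\dots,U_p$ of $V(G)$ with as few edges inside the classes as possible. By Theorem~\ref{th:ES}, each class has size $n/p+o(n)$, and only $o(n^2)$ pairs in different classes are nonadjacent.

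By the choice of the partition, every vertex has at least as many neighbors in each other class as in its own. So a vertex with $x$ neighbors in some other class has degree at most $2x+(p-2)n/p+o(n)$. The minimum degree bound gives $x\ge n/(2p)-o(n)>\varepsilon n$.

Let $W$ be the set of vertices with at least $\varepsilon n$ neighbors in their own class. Each of them has at least $\varepsilon n$ neighbors in every class. Put $V_j=U_j\setminus W$. Lemma~\ref{lem:embed}, applied with the classes in any order, now gives two facts:
\begin{itemize}
\item[(a)] $G[V_j\cup W]$ is $\cF$-free for every $j$;
\item[(b)] at most one of the graphs $G[V_j]$ contains $M_s$.
\end{itemize}
Since $sS_{d+1}\in\cF$, fact (a) implies that $|W|\le s-1$. Write $f_j=f(G[V_j\cup W],W)$.

\medskip
\noindent\textbf{Case 1:} $|W|\le s-2$. By (b), we may assume that each $G[V_j]$ with $j\ge2$ has a vertex cover of size less than $2s$. It then has at most $2s\varepsilon n$ edges. By (a), Lemma~\ref{lem:F}(ii) and Lemma~\ref{lem:count}(i),
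\[
f_1\le(s-1-\gamma)|V_1|+c(\varepsilon n+s).
\]
At most $t_p(n)$ edges join different sets of the partition $V_1\cup W,V_2,\dots,V_p$. Hence
\[
e(G)\le t_p(n)+(s-1-\gamma)\frac np+(c+2sp)\varepsilon n+o(n)<h(n),
\]
where the last step uses \eqref{eq:h} and the choice of $\varepsilon$. This is a contradiction.

\medskip
\noindent\textbf{Case 2:} $|W|=s-1$. By (a) and Lemma~\ref{lem:F}(ii), every pair $(G[V_j\cup W],W)$ is clean. Lemma~\ref{lem:count}(ii) and \eqref{eq:h} give
\[
e(G)\le t_p(n-s+1)+\binom{s-1}{2}+\sum_{j=1}^pf_j\le h(n).
\]
Thus $\ex(n,L)=h(n)$, and $f_j=(s-1)|V_j|$ for every $j$. If every $d$-regular graph contains a member of $\cG$, then Lemma~\ref{lem:count}(ii) shows that each $V_j$ is independent. Since $e(G)=h(n)$, it follows that $G\simeq H(n,p,s)$. Together with Claim~\ref{cl:lower}, this proves the theorem. \qed

\appendix
\section*{Appendix}

\begin{lemma}\label{lem:tiles}
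Let $d\ge4$ be even. From a tile set one can effectively construct a finite family $\cG$ such that a $\cG$-free $d$-regular graph exists if and only if the tile set admits a periodic tiling.
\end{lemma}

\begin{proof}
Number the tiles $1,\dots,m$. Let $D_0$ be $K_{d,d}$ minus an edge, and let $D_1,D_2,\dots$ be copies of $K_{d+1}$ minus an edge. In each of them, call the ends of the missing edge the \emph{entry} and the \emph{exit}. For $i\ge1$, the \emph{wire of length $i$} consists of $D_0,\dots,D_i$, with the exit of each joined to the entry of the next. Its \emph{first} vertex is the entry of $D_0$, and its \emph{last} vertex is the exit of $D_i$. These two have degree $d-1$, and all its other vertices have degree $d$. Let $\rho$ be the order of the wire of length $2m+1$.

In a $d$-regular graph, call a vertex a \emph{node} if it lies on no cycle of length three or four. No vertex of a wire is a node. An \emph{$i$-arc} from a node $x$ to a node $y$ is a copy of the wire of length $i$ whose first vertex is adjacent to $x$ and whose last vertex is adjacent to $y$. Call the graph \emph{valid} if the following hold.
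\begin{itemize}
\item[(V1)] Every vertex is within distance $\rho$ of a node.
\item[(V2)] For every node $x$ there is exactly one triple $(i,y,z)$ with $1\le i\le m$ such that there are a $2i$-arc from $x$ to $y$ and a $(2i+1)$-arc from $x$ to $z$. We write $\tau(x)=i$, $\xi(x)=y$ and $\nu(x)=z$.
\item[(V3)] For every node $x$ we have $\xi(\nu(x))=\nu(\xi(x))$, the tile $\tau(\xi(x))$ may lie east of $\tau(x)$, and the tile $\tau(\nu(x))$ may lie north of $\tau(x)$.
\end{itemize}
We regard (V3) as failing at $x$ if one of its terms is undefined.

Whether these conditions hold at a vertex depends only on the edges having an end within distance $3\rho$ of it. Call a rooted graph of maximum degree at most $d$ a \emph{patch} if all its vertices are within distance $3\rho+1$ of the root, and those within distance $3\rho$ have degree $d$. There are finitely many patches. Let $\cG$ consist of those in which a condition fails at the root. Every ball of radius $3\rho+1$ in a $d$-regular graph is a patch. Conversely, a copy of a patch in a $d$-regular graph contains all edges having an end within distance $3\rho$ of its root. Hence a $d$-regular graph is $\cG$-free if and only if it is valid.

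Suppose that there is a periodic tiling, and regard it as a tiling of a finite torus. Take one vertex for each cell. If the cell carries tile $i$, add a $2i$-arc to its eastern neighbor, a $(2i+1)$-arc to its northern neighbor, and $(d-4)/2$ arcs of length $1$ to itself. Use disjoint wires for all these arcs. The resulting graph is simple and $d$-regular, and its nodes are the cells.

Any arc in this graph is a component of what remains when the nodes are deleted, so it is one of the wires we added. Its length is determined by its order. Its direction is determined too, because its last vertex lies in a triangle and its first vertex does not. So the graph is valid.

Conversely, a valid graph has a nonempty finite set $\Omega$ of nodes, on which $\xi$ and $\nu$ are commuting maps. The set $\Omega'=\bigcap_{j\ge0}(\xi\nu)^j(\Omega)$ is nonempty and invariant under both maps, and $\xi\nu$ permutes it. Hence $\xi$ and $\nu$ are commuting permutations of $\Omega'$. For any $x\in\Omega'$, the map $(a,b)\mapsto\tau(\xi^a\nu^b(x))$ is a periodic tiling of $\mathbb Z^2$.
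\end{proof}

\noindent\textbf{Proof of Theorem~\ref{th:undec}.}
Given a tile set, apply Lemma~\ref{lem:tiles} with $d=2s-2$, and then Theorem~\ref{th:main}. We obtain a $(p+1)$-chromatic graph $L$ for which $H(n,p,s)$ is extremal for all large $n$. It has type $(p,s)$ if and only if the tile set admits no periodic tiling. The result now follows from Theorem~\ref{th:GK}.

Finally, the tile sets that admit a periodic tiling can be enumerated, by searching through all tori. By Theorem~\ref{th:GK}, those that admit none cannot be enumerated. Hence the set of graphs of type $(p,s)$ is not recursively enumerable. \qed

\end{document}
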